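# A short proof of the large deviation principle for intersection measures of symmetric Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mori's large deviation principle for the intersection measure of $p$ independent symmetric Hunt processes. The exponential approximation follows from one elementary inequality for a product of two heat kernels. The same estimate then identifies the rate function, with no Sobolev inequality or $\Gamma$-convergence argument. Two of the five original hypotheses are not needed, and the principle holds in the weak topology as well as the vague one.

## 1. Introduction

### 1.1 The theorem

Let $E$ be a locally compact separable metric space and $m$ a Radon measure on $E$ with full support. We write $dx$ for $m(dx)$. The spaces $\mathcal M_1$ of probability measures and $\mathcal M_f$ of finite measures on $E$ carry the weak topology.

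Fix an integer $p\ge2$. Let $X^1,\dots,X^p$ be independent irreducible $m$-symmetric Hunt processes on $E$, with arbitrary fixed starting points and possibly different laws. The process $X^i$ has lifetime $\zeta^i$, semigroup $T^i_s$, resolvent $R^i_1=\int_0^\infty e^{-s}T^i_s\,ds$ and regular Dirichlet form $(\mathcal E^i,\mathcal F^i)$. Functions vanish at the cemetery. We drop the index $i$ when discussing one process. We assume:

* **(H1)** For each $i$, $\ \inf_{K\text{ compact}}\sup_x R_1^i1_{K^c}(x)=0$.
* **(H2)** For each $i$ and $s>0$, $X^i$ has a transition density $q^i_s(x,y)$ that is bounded and continuous on $E\times E$.
* **(H3)** The function $\kappa(s)=\max_i\sup_{x,y}q^i_s(x,y)$ satisfies $\int_0^1\kappa(s)^{1-1/p}\,ds<\infty$.

The occupation measures and the approximate intersection measures are
$$
\ell^i_t(B)=\int_0^t1_B(X^i_s)\,ds,\qquad 
\ell^{\rm IS}_{\varepsilon,t}(dy)=\prod_{i=1}^p\Big(\int_0^tq^i_\varepsilon(X^i_s,y)\,ds\Big)\,dy .
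$$
Put
$$
S_t=\{t<\min_i\zeta^i\},\qquad \widetilde{\mathbb P}_t=\mathbb P(\,\cdot\mid S_t),\qquad L_t=(t^{-1}\ell^1_t,\dots,t^{-1}\ell^p_t).
$$

For $\mu\in\mathcal M_1$, let $I^i(\mu)=\mathcal E^i(\psi,\psi)$ if $\mu=\psi^2m$ with $0\le\psi\in\mathcal F^i$, and $I^i(\mu)=\infty$ otherwise. Then $\lambda^i=\inf I^i$ is the bottom of the spectrum of $\mathcal E^i$. For $\boldsymbol\mu=(\mu_1,\dots,\mu_p)\in\mathcal M_1^p$, put $I(\boldsymbol\mu)=\sum_iI^i(\mu_i)$, and let $\lambda=\sum_i\lambda^i$. Every large deviation principle (LDP) below is for $t\to\infty$ with speed $t$.

**Theorem.** *Assume* (H1)–(H3).

(a) *For each $t>0$, as $\varepsilon\downarrow0$, $\ell^{\rm IS}_{\varepsilon,t}$ converges in probability in $\mathcal M_f$ to a random finite measure $\ell^{\rm IS}_t$, the intersection measure.*

(b) *Under $\widetilde{\mathbb P}_t$, the tuple $(t^{-p}\ell^{\rm IS}_t;L_t)$ satisfies the LDP in $\mathcal M_f\times\mathcal M_1^p$ with the good rate function*
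$$
\mathbf J(\nu;\boldsymbol\mu)=
\begin{cases}
I(\boldsymbol\mu)-\lambda&\text{if }I(\boldsymbol\mu)<\infty\text{ and }\nu=\Big(\prod_{i=1}^p\dfrac{d\mu_i}{dm}\Big)m,\\[2mm]
\infty&\text{otherwise.}
\end{cases}
$$

This contains the main theorem of Mori [M1]. That theorem is (b) with the coarser vague topology on $\mathcal M_f$, under five assumptions (A1)–(A5). His (A1) and (A2) are our (H1) and (H2). His (A4) requires $\|T_s\|_{1\to\infty}\le Cs^{-\gamma/2}$ for small $s$, with $2<\gamma<2p/(p-1)$. It implies (H3), because $\|T_s\|_{1\to\infty}=\sup q_s$ and $\frac\gamma2(1-\frac1p)<1$. We do not use his heat trace bounds (A3) or his resolvent conditions (A5).

### 1.2 Earlier proofs

The main difficulty is to show that $t^{-p}\ell^{\rm IS}_{\varepsilon,t}$ is an exponentially good approximation of $t^{-p}\ell^{\rm IS}_t$.

König and Mukherjee [KM] proved the LDP for Brownian motions in a bounded domain, and Mori [M1] extended it to the present setting. Both proofs expand the heat kernel in eigenfunctions and extract the cancellation by a long counting argument.

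Mori [M2] later found a simpler argument for killed Brownian motions in possibly unbounded domains, and noted that it extends to other processes. It is the simplest earlier argument I know that is adaptable to general processes. It classifies the $k$ time increments in the $k$-th moment as short or long, and sums over the $2^k$ patterns. Patterns with many and with few short increments are treated separately, and long increments are cut using auxiliary Chapman–Kolmogorov variables. In all three papers, convergence of the approximate rate functions is a further step.

Most recently, Park [P] gave a new proof of the exponential approximation for Brownian motions in $\mathbb R^d$, valid for all bounded measurable test functions. It uses Gaussian heat kernel estimates, which are not available under Mori's assumptions.

### 1.3 What is new

The proof makes two simplifications.

1. **One inequality gives the exponential approximation.** Lemma 1 bounds the effect of smoothing the middle variable of $q_r(x,y)q_s(y,z)$. It holds for all $r,s>0$ and involves only $\sup q$. Applied at every second variable, it gives the moment estimate directly. There is no eigenfunction expansion, splitting of times, counting or case distinction, and no estimate of the spatial regularity of the kernel.

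2. **The moment estimate also identifies the rate function.** Comparing it with the lower bound for occupation measures gives the deterministic convergence needed for the contraction principle (Lemma 3). This replaces the Sobolev inequality, the compact embedding into $L^{2p}$ and the $\Gamma$-convergence argument of [M1].

The overall scheme of exponential approximation by moments of order about $t$ is that of [KM, M1]. The moment formula goes back to Kac and Le Gall, and its combination with Hölder's inequality is standard; see [C]. The idea of separating variables and extracting cancellation from only a fraction of them appears in [KM, M1, M2], and I claim no priority for it. The mechanism of Lemma 3 is that of the lower bound in Varadhan's lemma.

## 2. Standard results used

We quote two textbook theorems. Neither concerns intersections, and [M1] also takes the first as given.

**(Q1) Occupation measures** (Donsker–Varadhan, Takeda; [FOT, Theorem 6.4.6 and Corollary 6.4.2]). *Let $X^i$ be an irreducible $m$-symmetric Hunt process with a regular Dirichlet form. Suppose that* (H1) *holds and that $R^i_1$ maps bounded Borel functions to continuous functions. Then, for every starting point, $t^{-1}\log\mathbb P(t<\zeta^i)\to-\lambda^i$. Moreover, under $\mathbb P(\,\cdot\mid t<\zeta^i)$, the measure $t^{-1}\ell^i_t$ satisfies the LDP in $\mathcal M_1$ with rate function $I^i-\lambda^i$.*

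**(Q2) Extended contraction principle** [DZ, Theorem 4.2.23]. *Suppose that $L_t$ satisfies the LDP under $\widetilde{\mathbb P}_t$ in a metric space $\mathcal X$, with good rate function $J$. Let $Z_t$ take values in a separable metric space $(\mathcal Y,d)$. Let $F_n:\mathcal X\to\mathcal Y$ be continuous and $F:\mathcal X\to\mathcal Y$ be Borel. Suppose that $F_n\to F$ uniformly on each set $\{J\le\alpha\}$, $\alpha<\infty$, and that for each $c>0$,*
$$
\lim_{n\to\infty}\limsup_{t\to\infty}\frac1t\log\widetilde{\mathbb P}_t\big(d(F_n(L_t),Z_t)>c\big)=-\infty .
$$
*Then $Z_t$ satisfies the LDP with the good rate function $y\mapsto\inf\{J(x):F(x)=y\}$.*

We also use three routine facts.

* Independent families that satisfy LDPs with good rate functions on Polish spaces jointly satisfy the LDP with the sum of the rate functions ([LS]; see also [DZ, Exercise 4.2.7]).
* A symmetric Markov semigroup is a strongly continuous contraction semigroup on $L^r$ for $1\le r<\infty$ [D, Theorem 1.4.1].
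* There are $f_1,f_2,\ldots\in C_c(E)$ with $0\le f_n\le1$ such that $\sum_n2^{-n}(1\wedge|\langle f_n,\nu-\nu'\rangle|)$ is a complete separable metric for the vague topology on Radon measures [K, Theorem A2.3 and its proof].

By (H2) and full support, symmetry of $q_s$ and the Chapman–Kolmogorov equation hold at every point. Indeed, in each identity the two sides agree almost everywhere and are continuous (for Chapman–Kolmogorov, in the terminal point, by dominated convergence). Hence $\kappa$ is nonincreasing. Also, $q_s(x,y)$ is continuous in $s$ by strong continuity on $L^2$, so it is jointly measurable.

## 3. The moment estimate

This section uses only (H2) and (H3). Put $a(r)=\kappa(r)^{1-1/p}$. Since $q_r\le\kappa(r)$ and $\int q_r(x,y)\,dy\le1$,
$$
\|q_r(x,\cdot)\|_p\le a(r)\qquad\text{for all }x\in E.\tag{1}
$$

Fix $0<\delta<\varepsilon$. For one of the processes, let $D=T_\delta-T_\varepsilon$, and apply $D$ to the middle variable of a product of two kernels:
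$$
G_{r,s}(x;y,z)=D\big[q_r(x,\cdot)\,q_s(\cdot,z)\big](y).
$$

**Lemma 1.** *For all $r,s>0$ and $x\in E$,*
$$
\|G_{r,s}(x;\cdot,\cdot)\|_{L^p(E^2)}\le b_\varepsilon(r,s):=a(r)\,a(s)\,\min\Big\{1,\frac\varepsilon r+\frac\varepsilon s\Big\}^{1/p}.
$$

*Proof.* For $\xi\ge0$ we have $0\le e^{-s\xi}-e^{-(s+\varepsilon)\xi}\le\varepsilon/s$ and $(e^{-\delta\xi}-e^{-\varepsilon\xi})^2\le1-e^{-\varepsilon\xi}$. So, as operators on $L^2$,
$$
\|T_s-T_{s+\varepsilon}\|\le\varepsilon/s,\qquad D^2\le \mathrm{Id}-T_\varepsilon .
$$
Test the first inequality on $h=q_{s/2}(y,\cdot)$, for which $\|h\|_2^2=q_s(y,y)\le\kappa(s)$. This gives
$$
(q_{2s}-q_{2s+\varepsilon})(y,y)=\langle h,(T_s-T_{s+\varepsilon})h\rangle\le\frac\varepsilon s\,\kappa(s).\tag{2}
$$

Write $G=G_{r,s}(x;\cdot,\cdot)$ and $g=q_r(x,\cdot)$, so that $\|g\|_2^2\le\kappa(r)$. Test the second operator inequality on $g\,q_s(\cdot,z)$ and integrate over $z$. By Chapman–Kolmogorov,
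$$
\begin{aligned}
\|G\|_2^2&\le\int g(y)^2q_{2s}(y,y)\,dy-\iint g(y)g(w)\,q_\varepsilon(y,w)\,q_{2s}(y,w)\,dy\,dw\\
&=\int g(y)^2\,(q_{2s}-q_{2s+\varepsilon})(y,y)\,dy+\frac12\iint\big(g(y)-g(w)\big)^2q_\varepsilon(y,w)\,q_{2s}(y,w)\,dy\,dw .
\end{aligned}
$$
The first line is at most $\kappa(r)\kappa(s)$. In the second line, the first term is at most $\frac\varepsilon s\kappa(r)\kappa(s)$ by (2). Since $q_{2s}\le\kappa(s)$ and $T_\varepsilon1\le1$, the second term is at most
$$
\kappa(s)\,\langle g,g-T_\varepsilon g\rangle=\kappa(s)\,(q_{2r}-q_{2r+\varepsilon})(x,x)\le\frac\varepsilon r\,\kappa(r)\kappa(s),
$$
again by (2). Thus $\|G\|_2^2\le\kappa(r)\kappa(s)\min\{1,\varepsilon/r+\varepsilon/s\}$.

Finally, $G$ is a difference of two functions with values in $[0,\kappa(r)\kappa(s)]$. Hence $\|G\|_p^p\le(\kappa(r)\kappa(s))^{p-2}\|G\|_2^2$, which proves the lemma. ∎

Define
$$
A=\int_0^\infty e^{-r}a(r)\,dr,\qquad B_\varepsilon=\Big(2\int_0^\infty\!\!\int_0^\infty e^{-r-s}\,b_\varepsilon(r,s)\,dr\,ds\Big)^{1/2}.
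$$
By (H3) and monotonicity of $\kappa$, we have $A<\infty$. By dominated convergence, $B_\varepsilon\to0$ as $\varepsilon\downarrow0$.

**Lemma 2.** *For $0<\delta<\varepsilon$, $t>0$, even $k\ge2$ and Borel $f$ with $|f|\le1$,*
$$
\big\|\langle f,\ell^{\rm IS}_{\delta,t}-\ell^{\rm IS}_{\varepsilon,t}\rangle\big\|_{L^k(\mathbb P)}\le pA^{p-1}B_\varepsilon\;k^p\,e^{pt/k}.\tag{3}
$$

*Proof.* First consider one process $X$, started at $y_0$. Let $Q$ be one of $T_\delta,T_\varepsilon,D$, with kernel $Q(x,y)$. Put
$$
v(y)=\int_0^tQ(X_s,y)\,ds,\qquad M_v(y_1,\dots,y_k)=\mathbb E\big[v(y_1)\cdots v(y_k)\big].
$$
The joint density of $X$ at $k$ successive times with increments $\mathbf r=(r_1,\dots,r_k)$ is
$$
h_{\mathbf r}(y_1,\dots,y_k)=\prod_{j=1}^kq_{r_j}(y_{j-1},y_j).
$$
Ordering the $k$ times in $M_v$ therefore gives
$$
M_v(y_1,\dots,y_k)=\sum_{\sigma\in\mathfrak S_k}\int_{r_j>0,\ \sum_j r_j<t}(Q^{\otimes k}h_{\mathbf r})(y_{\sigma(1)},\dots,y_{\sigma(k)})\,d\mathbf r .
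$$
By Minkowski's inequality in $L^p(E^k)$,
$$
\|M_v\|_p\le k!\,e^t\int_{(0,\infty)^k}e^{-\sum_j r_j}\,\|Q^{\otimes k}h_{\mathbf r}\|_p\,d\mathbf r.\tag{4}
$$

If $Q$ is $T_\delta$ or $T_\varepsilon$, it is an $L^p$-contraction in each variable. Integrating out $y_k,\dots,y_1$ in this order and using (1), we get
$$
\|Q^{\otimes k}h_{\mathbf r}\|_p\le\|h_{\mathbf r}\|_p\le\prod_{j=1}^k a(r_j).
$$

If $Q=D$, apply it first in the odd variables. No two odd variables occur in the same factor of $h_{\mathbf r}$, so the result is exactly
$$
\prod_{j=1}^{k/2}G_{r_{2j-1},r_{2j}}(y_{2j-2};y_{2j-1},y_{2j}).
$$
In each even variable, use only $\|D\|_{p\to p}\le2$. Integrating out the pairs $(y_{k-1},y_k),\dots,(y_1,y_2)$ in this order and using Lemma 1, we get
$$
\|D^{\otimes k}h_{\mathbf r}\|_p\le\prod_{j=1}^{k/2}2\,b_\varepsilon(r_{2j-1},r_{2j}).
$$
Thus (4) yields
$$
\|M_v\|_p\le k!\,e^tA^k\quad\text{if }Q\in\{T_\delta,T_\varepsilon\},\qquad\quad \|M_v\|_p\le k!\,e^tB_\varepsilon^k\quad\text{if }Q=D.\tag{5}
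$$

Now change $\varepsilon$ to $\delta$ one process at a time. This writes the density of $\ell^{\rm IS}_{\delta,t}-\ell^{\rm IS}_{\varepsilon,t}$ as a sum of $p$ products $v_1\cdots v_p$. In each product, $v_i$ is built from $X^i$ as above, and exactly one factor has $Q=D$. The norms $\|v_i\|_1$ and $\|v_i\|_\infty$ have deterministic bounds, so Fubini's theorem applies. By independence, Hölder's inequality and (5),
$$
\mathbb E\Big(\int f\,v_1\cdots v_p\,dm\Big)^k=\int_{E^k}f^{\otimes k}\prod_{i=1}^pM_{v_i}\,dm^{\otimes k}\le\prod_{i=1}^p\|M_{v_i}\|_p\le(k!\,e^t)^p\,(A^{p-1}B_\varepsilon)^k .
$$
Take $k$-th roots, use $k!\le k^k$, and add the $p$ terms. ∎

## 4. Proof of the theorem

### Step 1. The intersection measure and its exponential approximation

By (3) with $k=2$, the measures $\ell^{\rm IS}_{\varepsilon,t}$ are Cauchy in probability for the complete vague metric of Section 2. They therefore converge vaguely to a random Radon measure $\ell^{\rm IS}_t=:\ell^{\rm IS}_{0,t}$, in probability and almost surely along a sequence.

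By Fatou's lemma, (3) also holds with $\delta=0$ when $f\in C_c(E)$. Take such functions with $0\le f\uparrow1$. Monotone convergence and Fatou's lemma give (3) with $\delta=0$ for $f_0:=1$ as well. In particular, $\ell^{\rm IS}_t$ is almost surely finite.

Weak convergence is vague convergence together with convergence of total mass. So
$$
\rho(\nu,\nu')=\sum_{n\ge0}2^{-n-1}\big(1\wedge|\langle f_n,\nu-\nu'\rangle|\big)
$$
metrizes $\mathcal M_f$, and (3) gives $\rho(\ell^{\rm IS}_{\varepsilon,t},\ell^{\rm IS}_t)\to0$ in $L^2(\mathbb P)$. This proves (a). The convergence also holds under $\widetilde{\mathbb P}_t\ll\mathbb P$, so $\ell^{\rm IS}_t$ is the intersection measure of [M1].

Put $\eta_\varepsilon=(2e)^p\,pA^{p-1}B_\varepsilon$, which tends to $0$ as $\varepsilon\downarrow0$. For $t\ge2$, choose an even $k\in[t,2t]$ in (3). For $0<\delta<\varepsilon$ and Borel $|f|\le1$, this gives
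$$
\big\|t^{-p}\langle f,\ell^{\rm IS}_{\delta,t}-\ell^{\rm IS}_{\varepsilon,t}\rangle\big\|_{L^t(\mathbb P)}\le\eta_\varepsilon .\tag{6}
$$
Taking instead $\delta=0$ and summing over the $f_n$ gives
$$
\big\|\rho(t^{-p}\ell^{\rm IS}_{t},\,t^{-p}\ell^{\rm IS}_{\varepsilon,t})\big\|_{L^t(\mathbb P)}\le\eta_\varepsilon .\tag{7}
$$

### Step 2. The occupation measures

We check the hypothesis of (Q1). Let $\phi$ be bounded and Borel, and let $K$ be compact. By (H2) and dominated convergence, $T_s(\phi1_K)$ is continuous, and hence so is $R_1(\phi1_K)$. By (H1), $R_1\phi$ is a uniform limit of such functions, so it is continuous.

For completeness we recall why $I^i$ has compact level sets. Let $\Pi_K$ denote multiplication by $1_K$ on $L^2$. The operator $T_s\Pi_K$ is Hilbert–Schmidt, since its kernel has squared $L^2$-norm at most $\kappa(s)m(K)$. The Cauchy–Schwarz inequality $(R_1(1_{K^c}\phi))^2\le R_11_{K^c}\cdot R_1(\phi^2)$ gives
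$$
\|R_1-e^{-s}R_1T_s\Pi_K\|_{2\to2}\le s+\big(\sup_x R_11_{K^c}(x)\big)^{1/2}.
$$
So $R_1$ is compact by (H1). Hence $\{\psi\in\mathcal F:\psi\ge0,\ \|\psi\|_2=1,\ \mathcal E(\psi,\psi)\le\alpha\}$ is compact in $L^2$. Its image under the continuous map $\psi\mapsto\psi^2m$ is the level set $\{I^i\le\alpha\}$.

The processes remain independent under $\widetilde{\mathbb P}_t$. By (Q1) and the product rule, $L_t$ satisfies the LDP under $\widetilde{\mathbb P}_t$ with the good rate function $I-\lambda$.

Also $t^{-1}\log\mathbb P(S_t)\to-\lambda$ by (Q1). So if random variables $Y_t$ satisfy $\|Y_t\|_{L^t(\mathbb P)}\le\eta$ for all $t\ge2$, Markov's inequality gives
$$
\limsup_{t\to\infty}\frac1t\log\widetilde{\mathbb P}_t(|Y_t|>c)\le\lambda+\log\frac\eta c\qquad\text{for all }c>0.\tag{8}
$$

### Step 3. Identification of the limiting map

For $\mu\in\mathcal M_1$ write $T_\varepsilon\mu(y)=\int q_\varepsilon(x,y)\,\mu(dx)$, and define
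$$
\Phi_\varepsilon(\boldsymbol\mu)=\prod_{i=1}^pT^i_\varepsilon\mu_i .
$$
On $S_t$ we have $\Phi_\varepsilon(L_t)\,m=t^{-p}\ell^{\rm IS}_{\varepsilon,t}$.

The map $\Phi_\varepsilon:\mathcal M_1^p\to L^1(m)$ is continuous. Indeed, if $\mu'\to\mu$ weakly, then by (H2),
$$
\|T_\varepsilon\mu'-T_\varepsilon\mu\|_2^2=\iint q_{2\varepsilon}\,d(\mu'-\mu)^{\otimes2}\longrightarrow0 .
$$
These functions are bounded by $\kappa(\varepsilon)$, so they also converge in $L^p$. Hölder's inequality then gives convergence of the products in $L^1$.

Define $\Phi(\boldsymbol\mu)=\prod_i d\mu_i/dm$ if $I(\boldsymbol\mu)<\infty$, and $\Phi(\boldsymbol\mu)=0$ otherwise.

**Lemma 3.** *If $I(\boldsymbol\mu)<\infty$, then*
$$
\|\Phi(\boldsymbol\mu)-\Phi_\varepsilon(\boldsymbol\mu)\|_1\le\eta_\varepsilon\,e^{I(\boldsymbol\mu)} .
$$
*In particular, $\Phi(\boldsymbol\mu)\in L^1(m)$.*

*Proof.* Fix $0<\delta<\varepsilon$ and put $\Delta=\Phi_\delta-\Phi_\varepsilon$. Suppose $0<c<\|\Delta(\boldsymbol\mu)\|_1$, and let $f$ be the sign of the function $\Delta(\boldsymbol\mu)$. The set
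$$
U=\Big\{\boldsymbol\mu'\in\mathcal M_1^p:\int f\,\Delta(\boldsymbol\mu')\,dm>c\Big\}
$$
is open and contains $\boldsymbol\mu$. The LDP lower bound for $L_t$, followed by (6) and (8), gives
$$
\lambda-I(\boldsymbol\mu)\le\liminf_{t\to\infty}\frac1t\log\widetilde{\mathbb P}_t(L_t\in U)\le\lambda+\log\frac{\eta_\varepsilon}c .
$$
Thus $c\le\eta_\varepsilon e^{I(\boldsymbol\mu)}$ for every such $c$, and so
$$
\|\Phi_\delta(\boldsymbol\mu)-\Phi_\varepsilon(\boldsymbol\mu)\|_1\le\eta_\varepsilon\,e^{I(\boldsymbol\mu)} .
$$
As $\delta\downarrow0$, $T^i_\delta\mu_i\to d\mu_i/dm$ in $L^1$ by strong continuity. Hence $\Phi_\delta(\boldsymbol\mu)\to\Phi(\boldsymbol\mu)$ almost everywhere along a sequence. Fatou's lemma finishes the proof. ∎

### Step 4. Conclusion

Give $\mathcal Y=\mathcal M_f\times\mathcal M_1^p$ the sum of $\rho$ and any metric for $\mathcal M_1^p$. We apply (Q2) with $J=I-\lambda$ and
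$$
F_n(\boldsymbol\mu)=(\Phi_{1/n}(\boldsymbol\mu)\,m;\boldsymbol\mu),\qquad F(\boldsymbol\mu)=(\Phi(\boldsymbol\mu)\,m;\boldsymbol\mu),\qquad Z_t=(t^{-p}\ell^{\rm IS}_t;L_t).
$$
Since $\rho(\phi m,\phi'm)\le\|\phi-\phi'\|_1$, each $F_n$ is continuous. By Lemma 3, $F_n\to F$ uniformly on the level sets of $J$. The map $F$ is Borel, because it is the pointwise limit of the $F_n$ on the Borel set $\{I<\infty\}$ and equals $(0;\boldsymbol\mu)$ elsewhere. Finally, (7) and (8) give, for each $c>0$,
$$
\limsup_{t\to\infty}\frac1t\log\widetilde{\mathbb P}_t\big(d(F_n(L_t),Z_t)>c\big)\le\lambda+\log\frac{\eta_{1/n}}c\xrightarrow[n\to\infty]{}-\infty .
$$
So $Z_t$ satisfies the LDP with the good rate function
$$
\inf\{I(\boldsymbol\mu')-\lambda:F(\boldsymbol\mu')=(\nu;\boldsymbol\mu)\}=\mathbf J(\nu;\boldsymbol\mu).
$$
This proves (b). ∎

## 5. A remark on Brownian motion in $\mathbb R^d$

Section 3 and Step 1 use neither (H1) nor irreducibility. For Brownian motion in $\mathbb R^d$ we have $\kappa(s)=(2\pi s)^{-d/2}$. Thus (H3) reads $d(p-1)<2p$, which is exactly the range in which $p$ independent paths intersect. Lemma 2 therefore also gives Park's exponential approximation for mutual intersections [P]: for every bounded Borel $f$,
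$$
\lim_{\varepsilon\downarrow0}\limsup_{t\to\infty}\frac1t\log\mathbb E\,e^{W}=0,\qquad W=|\langle f,\ell^{\rm IS}_t-\ell^{\rm IS}_{\varepsilon,t}\rangle|^{1/p}.
$$

To see this, approximate $f$ in $L^1$ of the finite measure $\mathbb E[\ell^{\rm IS}_t+\ell^{\rm IS}_{\varepsilon,t}]$ by functions in $C_c$ bounded by $\|f\|_\infty$. Fatou's lemma extends (3) with $\delta=0$ to $f$, with an extra factor $\|f\|_\infty$. By Jensen's inequality and $k^k\le e^kk!$, for even $k$,
$$
\mathbb EW^k\le e^t\,k!\,\beta_\varepsilon^k,\qquad \beta_\varepsilon=e\,(pA^{p-1}B_\varepsilon\|f\|_\infty)^{1/p}.
$$
Fix $\theta\ge1$ and take $\varepsilon$ so small that $\theta\beta_\varepsilon\le\frac12$. Then $\mathbb E\cosh(\theta W)\le2e^t$, so $1\le\mathbb Ee^W\le(4e^t)^{1/\theta}$. Since $\theta$ is arbitrary, the claim follows.
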